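\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dz}{\,{\rm d}z}

\title[Regularity for the logarithmic $p$-Laplacian]{Interior regularity and Harnack inequality for the logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

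\begin{document}

\begin{abstract}
We develop an interior regularity theory for the logarithmic $p$-Laplacian, for all $1<p<\infty$ and in all dimensions. For a bounded source, weak solutions are continuous with the optimal modulus $|\log r|^{-1/(p-1)}$. For a H\"older source the answer depends on $p$. If $p<2$, solutions with bounded support are H\"older continuous. If $p>2$, the modulus improves to $|\log r|^{-1/(p-2)}$, and we show that this is optimal even for smooth sources, so that no H\"older estimate holds. Non-negative eigenfunctions are nevertheless locally Lipschitz. We also obtain a Harnack inequality on small balls with a constant independent of the radius.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq1$, $1<p<\infty$, and write
$$J(a)=|a|^{p-2}a,\qquad D(a,b)=J(a)-J(a-b).$$
This article is concerned with the operator
\begin{equation}\label{E1.1}
\cL_\rho u(x):=\int_{|x-y|<1}\frac{J(u(x)-u(y))}{|x-y|^n}\dy-\int_{|x-y|\geq1}\frac{D(u(x),u(y))}{|x-y|^n}\dy+\rho J(u(x)).
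\end{equation}
Dyda, Jarohs and Sk \cite{DJS} showed that the derivative at $s=0$ of the normalized fractional $p$-Laplacian $(-\Delta_p)^s$ is a positive multiple of $\cL_\rho$, for an explicit $\rho=\rho(n,p)$. This derivative is the logarithmic $p$-Laplacian $L_{\Delta_p}$. For $p=2$ it is the logarithmic Laplacian of Chen and Weth \cite{CW}. We allow every $\rho\in\R$, so that the eigenvalue equation $L_{\Delta_p}u=\lambda J(u)$ is a special case of
\begin{equation}\label{E1.2}
\cL_\rho u=f\quad\text{in}\;\Omega,
\end{equation}
where $\Omega\subset\Rn$ is open. To define weak solutions, we put
$$\Tail_q(u)=\left(\int_{\Rn}\frac{|u(y)|^q}{(1+|y|)^n}\dy\right)^{\frac1q},\qquad \Tail(u)=\Tail_{p-1}(u)+\one_{\{p>2\}}\Tail_1(u).$$
Let $\cV(\Omega)$ consist of the measurable functions $u:\Rn\to\R$ with $\Tail(u)<\infty$ and
$$\int_{\Omega_1}|u|^p\dx+\iint_{\Omega_1\times\Omega_1}\frac{|u(x)-u(y)|^p}{|x-y|^n}\dx\dy<\infty\quad\text{for all}\;\Omega_1\Subset\Omega.$$
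A test function is a $\varphi\in\cV(\Omega)$ that vanishes outside a compact subset of $\Omega$. The form attached to \eqref{E1.1} is
\begin{align*}
\cE_\rho(u,\varphi)&=\frac12\iint_{|x-y|<1}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^n}\dx\dy\\
&\quad-\iint_{|x-y|\geq1}\frac{D(u(x),u(y))\varphi(x)}{|x-y|^n}\dx\dy+\rho\int_{\Rn}J(u)\varphi\dx .
\end{align*}
We call $u\in\cV(\Omega)$ a weak subsolution (supersolution) of \eqref{E1.2} if $\cE_\rho(u,\varphi)\leq\int f\varphi$ (respectively $\geq$) for all test functions $\varphi\geq0$, and a weak solution if it is both. By mollification, it is equivalent to test with $C_c^\infty(\Omega)$.

The linear case $p=2$ is well studied. Kassmann and Mimica \cite{KM} obtained a logarithmic modulus of continuity for operators of order zero, Jarohs, Kassmann and Weth \cite{JKW} proved boundedness and continuity for a wide class of weakly singular kernels, and Chang-Lara and Salda\~na \cite{CLS} constructed classical solutions. Recently, Biswas, Roy, Sen and Sharma \cite{BRSS} showed that for $n\geq2$ a H\"older source produces a H\"older solution, and they proved a Harnack inequality. For $p\neq2$, the paper \cite{DJS} provides the variational framework, maximum principles, a Faber--Krahn inequality and the boundedness of the first eigenfunction. Harnack and H\"older estimates are available for related operators of positive order. We refer to \cite{DKP,BLS,BT,BS} for $(-\Delta_p)^s$, and to Biswas, Das and Sen \cite{BDS} for the fractional logarithmic $p$-Laplacian. For $L_{\Delta_p}$ with $p\neq2$, however, we know of no interior regularity result. Even the continuity of the first eigenfunction appears to be open.

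We therefore address three questions.
\begin{enumerate}
\item[(A)] Are weak solutions of \eqref{E1.2} continuous, and with which modulus?
\item[(B)] Does a H\"older source give a classical solution, and a H\"older estimate?
\item[(C)] Do non-negative solutions satisfy a Harnack inequality?
\end{enumerate}
The first one has the following answer. No boundedness of $u$ is assumed.

\begin{thm}[Optimal modulus of continuity]\label{T1.1}
Let $u$ be a weak solution of \eqref{E1.2} with $f\in L^\infty(\Omega)$. Then $u\in C(\Omega)$. For $\Omega_1\Subset\Omega$ and $x,y\in\Omega_1$ with $0<|x-y|\leq\frac12$, we have
$$|u(x)|+\bigl|\log|x-y|\bigr|^{\frac1{p-1}}|u(x)-u(y)|\leq C\left(\Tail(u)+\|f\|_{L^\infty(\Omega)}^{\frac1{p-1}}\right),$$
where $C$ depends on $n,p,\rho,\Omega_1$ and $\Omega$. The exponent $\frac1{p-1}$ cannot be increased.
\end{thm}

This modulus just fails to make the first integral in \eqref{E1.1} converge. We say that $u$ is a classical solution if that integral converges absolutely and \eqref{E1.2} holds at every point. The answer to (B) depends on the side of $2$ on which $p$ lies.

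\begin{thm}[H\"older regularity for $p<2$]\label{T1.2}
Let $1<p<2$, and let $u$ be a weak solution of \eqref{E1.2} with $f\in C^{0,\kappa}_{\rm loc}(\Omega)$, $\kappa\in(0,1]$.
\begin{enumerate}
\item[(i)] In the open set $\{x\in\Omega:u(x)\neq0\}$, the function $u$ is locally $\frac{\kappa}{p-1}$-H\"older continuous if $\kappa<p-1$, and locally Lipschitz if $\kappa>p-1$.
\item[(ii)] If $\Omega\subset B_R$ and $u=0$ outside $B_R$, then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$ for some $\gamma=\gamma(n,p,\kappa,\rho,R)>0$, and $u$ is a classical solution.
\end{enumerate}
\end{thm}

For $p>2$ we set $\sigma=\min\{1,p-2\}$, $M=\|u\|_{L^\infty(B_4)}$ and
$$\cN(u)=M+\Tail_{p-1}(u)+\left(\int_{\Rn}\frac{(M+|u|)^{p-2-\sigma}|u|^\sigma}{(1+|y|)^n}\dy\right)^{\frac1{p-2}}.$$
For $u\in\cV(B_4)\cap L^\infty(B_4)$, this is finite whenever $p\geq3$ or $u$ has bounded support.

\begin{thm}[Regularity for $p>2$]\label{T1.3}
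Let $p>2$, and let $u$ be a weak solution of \eqref{E1.2} with $f\in C^{0,\kappa}_{\rm loc}(\Omega)$, $\kappa\in(0,1]$.
\begin{enumerate}
\item[(i)] If $B_4\Subset\Omega$ and $\cN(u)<\infty$, then $u$ is a classical solution in $B_1$, and for some $C=C(n,p,\rho,\kappa)$
$$|u(x)-u(y)|\leq C\left(\cN(u)+[f]_{C^{0,\kappa}(B_4)}^{\frac1{p-1}}\right)\bigl|\log|x-y|\bigr|^{-\frac1{p-2}}\quad\text{for}\;x,y\in B_1,\;|x-y|\leq\tfrac12 .$$
\item[(ii)] If $u\geq0$ in $\Rn$ and $f\geq0$, then $u\in C^{0,\kappa}_{\rm loc}(\Omega)$.
\end{enumerate}
\end{thm}

In particular, for $p\neq2$ all Dirichlet eigenfunctions of $L_{\Delta_p}$ in a bounded domain are classical solutions, and the non-negative ones are locally Lipschitz. One might expect Theorem~\ref{T1.3}(ii) to hold, with an estimate, without the sign conditions, as it does for $p=2$. There is no such estimate.

\begin{thm}[Failure of H\"older estimates]\label{T1.4}
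Let $p>2$ and $\rho\in\R$. There are $c>0$, points $x_k\to0$, and bounded, compactly supported weak solutions of $\cL_\rho u_k=f_k$ in $B_8$, such that $f_k\to0$ in $C^\infty(\bar B_4)$, $\cN(u_k)\leq1$ and
$$u_k(0)-u_k(x_k)\geq c\,\bigl|\log|x_k|\bigr|^{-\frac1{p-2}}.$$
If the exponent $\frac1{p-2}$ in this inequality is replaced by $\max\{1,\frac1{p-2}\}$, one can also require $\Tail(u_k)\leq1$.
\end{thm}

The main idea behind Theorems~\ref{T1.1}--\ref{T1.3} comes from \cite{BRSS}. It is that the doubling of variables of Ishii and Lions \cite{IL}, in the nonlocal form of \cite{BCI}, remains effective at order zero. One compares the equation at two points, uses translation invariance for short jumps and the smoothness of the kernel for long jumps, and iterates. In \cite{BRSS} this is done for viscosity solutions, and the continuity needed to get started is obtained by mollifying the linear equation. That route is closed for $p\neq2$. We double the variables in the weak formulation instead (Lemma~\ref{L2.2}), by testing the difference of the equation and its translate, as is done with other test functions in \cite{BLS}. This yields continuity itself. For Theorem~\ref{T1.2}(i) we also borrow the localization and the concave Lipschitz profile from \cite{BT,BS}. Theorem~\ref{T1.4} is proved by a variational construction.

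Our last result answers (C).

\begin{thm}[Harnack inequality]\label{T1.5}
There are $r_0=r_0(n,p,\rho)$ and $C=C(n,p)$ with the following property. Let $u$ be a weak solution of \eqref{E1.2} with $f\in L^\infty(\Omega)$. Suppose that $r\leq r_0$ and $u\geq0$ in $B_{4r}\subset\Omega$. Then, with $\ell=\log\frac1r$,
$$\sup_{B_r}u\leq C\left[\inf_{B_r}u+\left(\frac{\|f\|_{L^\infty(B_{2r})}}{\ell}+\frac1\ell\int_{B_{4r}^c}\frac{u_-^{p-1}}{|y|^n}\dy\right)^{\frac1{p-1}}+\mathcal R\right].$$
Here $\mathcal R=0$ if $p\leq2$, or if $u\geq0$ in $\Rn$ and $f\geq0$. Otherwise $\mathcal R=\ell^{-1}\int_{|y|>1/r}|u||y|^{-n}\dy$.
\end{thm}

As in \cite{BRSS} and \cite[Section~3.3]{FRRO}, we combine a weak Harnack inequality, obtained by touching from below with a bump function, with a bound for subsolutions. The constant in \cite{BRSS} depends on $r$. Ours does not, because the factors $\ell$ in the two halves cancel.

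Three points are left open. We do not determine the best exponent in Theorem~\ref{T1.2}(ii), nor whether $\mathcal R$ can always be removed. Also, Theorem~\ref{T1.4} rules out estimates but does not exhibit a single non-H\"older solution.

Section~\ref{S2} contains local boundedness and the doubling lemma. Theorems~\ref{T1.1}--\ref{T1.3} are proved in Section~\ref{S3}, Theorem~\ref{T1.4} in Section~\ref{S4}, and Theorem~\ref{T1.5} in Section~\ref{S5}.

\section{Weak solutions and preliminary results}\label{S2}
We write $\theta=\min\{1,p-1\}$ and $\omega_n=|\mathbb S^{n-1}|$. The number $D(a,b)$ has the sign of $b$, and there are $c,C>0$, depending on $p$, such that
\begin{equation}\label{E2.1}
c(|a|+|b|)^{p-2}|b|\leq|D(a,b)|\leq C(|a|+|b|)^{p-2}|b|.
\end{equation}
It follows that $|D(a,b)|\leq C(|b|^{p-1}+\one_{\{p>2\}}|a|^{p-2}|b|)$ and
\begin{equation}\label{E2.2}
J(a+w-b)-J(a-b)\geq c\,w\,(w+|a-b|)^{p-2}\quad\text{for}\;w>0.
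\end{equation}
Given $u\in\cV(\Omega)$ and $\eps>0$, we collect the jumps of length at least $\eps$ in the function
$$P_{x,\eps}(a)=\Bigl(\rho+\omega_n\log\frac1\eps\Bigr)J(a)-\int_{|x-y|\geq\eps}\frac{D(a,u(y))}{|x-y|^n}\dy.$$
It is continuous in $(x,a)$ by dominated convergence, and
\begin{equation}\label{E2.3}
P_{x,\eps}(a)=P_{x,\eps'}(a)+\int_{\eps\leq|x-y|<\eps'}\frac{J(a-u(y))}{|x-y|^n}\dy\quad\text{for}\;\eps<\eps'.
\end{equation}
By \eqref{E2.3} and symmetry, we have for every $\eps>0$
\begin{equation}\label{E2.4}
\cE_\rho(u,\varphi)=\iint_{\substack{|x-y|<\eps\\ \varphi(x)>\varphi(y)}}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^n}\dx\dy+\int P_{x,\eps}(u(x))\varphi(x)\dx.
\end{equation}
We shall use \eqref{E2.4} with $\varphi\geq0$, in which case $0<\varphi(x)-\varphi(y)\leq\varphi(x)$ in the double integral.

Formula \eqref{E2.4} has two immediate consequences. First, suppose that $f$ is continuous and that a weak solution $u$ has locally a modulus of continuity $m$ with $\int_0m(r)^{p-1}r^{-1}\,{\rm d}r<\infty$. Then $P_{x,\eps}(u(x))\to\cL_\rho u(x)$ locally uniformly as $\eps\to0$, so $u$ is a classical solution. Second, if $u$ solves \eqref{E1.2}, then $v=u(x_0+r\,\cdot)$ solves
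\begin{equation}\label{E2.5}
\cL_{\rho+\omega_n\log(1/r)}\,v=f(x_0+r\,\cdot),
\end{equation}
and the function $P_{x,\eps}$ of $v$ is the function $P_{x_0+rx,r\eps}$ of $u$. Moreover, $\lambda u$ solves \eqref{E1.2} with source $J(\lambda)f$. We can therefore work in $B_4$, and make $\rho$ large by starting from a small ball.

\begin{prop}[Local boundedness]\label{P2.1}
There is $\rho_0=\rho_0(n,p)\geq1$ with the following property. Let $\rho\geq\rho_0$, and let $u$ be a weak subsolution in $B_4$. If $H>0$ and $A\geq1$ satisfy
\begin{equation}\label{E2.6}
\int_{\Rn}\frac{(H+u_+)^{p-2}u_+}{(1+|y|)^n}\dy+\|f_+\|_{L^\infty(B_2)}\leq A\rho H^{p-1},
\end{equation}
then $u\leq CH$ a.e.\ in $B_1$, where $C=C(n,p,A)$.
\end{prop}

\begin{proof}
Let $d(x)=(1-|x|/2)_+$, $q=\max\{1,\frac n{p-1}\}$ and $k\geq H$. We use \eqref{E2.4} with $\eps=1$ and $\varphi=(d^qu-k)_+$. Fix $x$ with $\varphi(x)>0$ and put $a=u(x)$. Then $a>k\,d(x)^{-q}$, and hence
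\begin{equation}\label{E2.7}
d(x)^{-n}H^{p-1}\leq(H/k)^{p-1}a^{p-1}.
\end{equation}
Let $\varphi(y)<\varphi(x)$. If $|x-y|<d(x)$, then $|d(y)-d(x)|\leq\frac12|x-y|$ and $d(y)^qu(y)<d(x)^qa$. This gives $u(y)-a\leq Ca|x-y|/d(x)$. If $|x-y|\geq d(x)$, we use $J(a-u(y))\geq-u_+(y)^{p-1}$. Thus the double integral in \eqref{E2.4} is at least
$$-\int\varphi(x)\Bigl[C_0u(x)^{p-1}+d(x)^{-n}\int_{B_3}u_+^{p-1}\Bigr]\dx,\qquad C_0=C_0(n,p).$$
By \eqref{E2.6} we have $\int_{B_3}u_+^{p-1}\leq CA\rho H^{p-1}$.

Next, $1+|y|\leq4|x-y|$ when $|x-y|\geq1$, and $(a+b)^{p-2}\leq(a/H)^{(p-2)_+}(H+b)^{p-2}$ for $b\geq0$. So \eqref{E2.1} and \eqref{E2.6} give
$$P_{x,1}(a)-f(x)\geq\rho a^{p-1}-CA\rho H^{p-1}(a/H)^{(p-2)_+}\geq\rho a^{p-1}\bigl(1-CA(H/k)^\theta\bigr).$$
Together with \eqref{E2.7}, we arrive at
$$0\geq\bigl(\rho-C_0-CA\rho(H/k)^\theta\bigr)\int\varphi\,u^{p-1}\dx.$$
Take $\rho_0=1+2C_0$ and let $k$ be a large multiple of $H$. Then $\varphi=0$, and so $u\leq2^qk$ in $B_1$.
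\end{proof}

The next lemma replaces the viscosity inequalities in the method of Ishii and Lions. It requires no continuity of $u$.

\begin{lem}[Doubling lemma]\label{L2.2}
Let $u$ be a weak solution in $B_4$ with $f$ bounded, and assume that
\begin{equation}\label{E2.8}
|u|\leq1\;\text{in}\;B_4,\qquad\Tail_{p-1}(u)\leq1.
\end{equation}
Let $|h|\leq\frac12$ and $0<\eps\leq\frac12$. The following hold with $C=C(n,p)$.
\begin{enumerate}
\item[(i)] For $x\in B_2$ and $|a|\leq1$ we have $|P_{x+h,\eps}(a)-P_{x,\eps}(a)|\leq C|h|/\eps$.
\item[(ii)] Let $s\in[1,2]$, let $\psi$ be Lipschitz with $\eps\Lip\psi\leq1$, and put $\Phi=u(\cdot+h)-u-\psi$. Suppose that $\Phi\leq0$ a.e.\ in $B_{s+\eps}\setminus B_s$, and that $B_s\cap\{\Phi>0\}$ has positive measure. Then, for all $x$ in a subset of $B_s\cap\{\Phi>0\}$ of positive measure,
$$P_{x+h,\eps}(u(x+h))-P_{x,\eps}(u(x))\leq f(x+h)-f(x)+C(\eps\Lip\psi)^\theta.$$
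\end{enumerate}
\end{lem}

\begin{proof}
Let $K_\eps(z)=|z|^{-n}\one_{\{|z|\geq\eps\}}$. Its gradient is a measure of mass $C/\eps$, so $\|K_\eps(\cdot+h)-K_\eps\|_{L^1}\leq C|h|/\eps$. For $|y|\geq4$ we have $|K_\eps(x+h-y)-K_\eps(x-y)|\leq C|h||y|^{-n-1}$. Since $|D(a,b)|\leq C(1+|b|^{p-1})$, part (i) follows from \eqref{E2.8}.

For (ii), test the equations of $u_h=u(\cdot+h)$ and of $u$ with $\varphi=\Phi_+\one_{B_s}$, write both in the form \eqref{E2.4}, and subtract. If $|x-y|<\eps$ and $\varphi(x)>\varphi(y)$, then $x\in B_s$, $y\in B_{s+\eps}$ and $\Phi(x)>\Phi(y)$. Hence
$$u_h(x)-u_h(y)\geq u(x)-u(y)-|x-y|\Lip\psi.$$
As $J$ is increasing and $\theta$-H\"older on $[-3,3]$, we get
$$J(u_h(x)-u_h(y))-J(u(x)-u(y))\geq-C(|x-y|\Lip\psi)^\theta.$$
Integrating in $y$, we find
$$\int\varphi(x)\Bigl[P_{x+h,\eps}(u(x+h))-P_{x,\eps}(u(x))-f(x+h)+f(x)-C(\eps\Lip\psi)^\theta\Bigr]\dx\leq0.$$
The bracket therefore cannot be positive a.e.\ in $\{\varphi>0\}$.
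\end{proof}

\section{Logarithmic and H\"older regularity}\label{S3}
We start with the logarithmic estimates. Let $t_j=2^{-4^j}$ for $j\geq1$, so that $t_{j+1}=t_j^4$, and define
$$m_j=\sup_{|h|\leq t_j}\|u(\cdot+h)-u\|_{L^\infty(B_{1+t_j})}.$$

\begin{lem}\label{L3.1}
Let $u$ be as in Lemma~\ref{L2.2} and let $0<\tau<m_{j+1}$. After replacing $(u,f)$ by $(-u,-f)$ if necessary, there are $|h|\leq t_{j+1}$ and a set of positive measure of points $x\in B_{1+t_j}$ at which $a=u(x)$ and $w=u(x+h)-u(x)$ satisfy $\tau<w\leq m_j$ and
\begin{equation}\label{E3.1}
c\,4^jG\leq P_{x,1}(a)-P_{x,1}(a+w)+|f(x+h)-f(x)|+Ct_j^\theta.
\end{equation}
Here $G=w^{p-1}$ if $p\geq2$, and $G=w\,m_j^{p-2}$ if $p<2$. The constants depend only on $n$ and $p$.
\end{lem}

\begin{proof}
We may choose $|h|\leq t_{j+1}$ such that $u(\cdot+h)-u>\tau$ on a subset of $B_{1+t_{j+1}}$ of positive measure. Apply Lemma~\ref{L2.2}(ii) with
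$$s=1+t_j,\qquad\eps=t_j^2,\qquad\psi(x)=\tau+2\min\Bigl\{1,\frac{(|x|-1-t_{j+1})_+}{t_j-t_{j+1}}\Bigr\}.$$
Here $\eps\Lip\psi\leq3t_j$ and $|h|/\eps\leq t_j^2$. By Lemma~\ref{L2.2}(i), on a set of positive measure we have $w>\tau$ and
$$P_{x,\eps}(a+w)-P_{x,\eps}(a)\leq|f(x+h)-f(x)|+Ct_j^\theta.$$
Split the left side by \eqref{E2.3} with $\eps'=1$. The resulting integrand is non-negative, so we may keep only the annulus $t_j^2\leq|x-y|<t_j$. Its mass for $|x-y|^{-n}\dy$ is $\omega_n4^j\log2$. By Fubini's theorem, for a.e.\ $x\in B_{1+t_j}$ we have $w\leq m_j$, and $|a-u(y)|\leq m_j$ for a.e.\ $y$ in the annulus. Now \eqref{E3.1} follows from \eqref{E2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Apply Proposition~\ref{P2.1} to $\pm u$ on small balls, using \eqref{E2.5}, with $H$ a multiple of $\Tail(u)+\|f\|_\infty^{1/(p-1)}$. This gives the bound for $|u(x)|$. By covering, scaling and homogeneity, we may now assume \eqref{E2.8}, $\Tail(u)\leq1$ and $|f|\leq1$, and it suffices to estimate the modulus in $B_1$.

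The right side of \eqref{E3.1} is then bounded. Letting $\tau\uparrow m_{j+1}$, we obtain $m_{j+1}^{p-1}\leq C4^{-j}$ if $p\geq2$, and $m_{j+1}\leq C4^{-j}m_j^{2-p}$ if $p<2$. In both cases $y_j=4^{j/(p-1)}m_j$ satisfies
$$y_{j+1}\leq Cy_j^{(2-p)_+}.$$
Since $(2-p)_+<1$, the sequence $y_j$ is bounded. If $t_{j+1}<|h|\leq t_j$, then $|\log|h||\leq4^{j+1}$. Hence
$$\|u(\cdot+h)-u\|_{L^\infty(B_1)}\leq C\bigl|\log|h|\bigr|^{-\frac1{p-1}}\quad\text{for}\;|h|\leq t_1.$$
By mollification, $u$ has a continuous representative with this modulus.

For the optimality, take $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)=1$ and put $u_\delta=|\log\delta|^{-1/(p-1)}\zeta(\cdot/\delta)$. By \eqref{E2.5},
$$\cL_\rho u_\delta=|\log\delta|^{-1}\bigl[\cL_0\zeta+(\rho+\omega_n|\log\delta|)J(\zeta)\bigr](\cdot/\delta).$$
This and $\Tail(u_\delta)$ stay bounded as $\delta\to0$, while $u_\delta$ oscillates by $|\log\delta|^{-1/(p-1)}$ in $B_\delta$.
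\end{proof}

From now on, solutions are continuous in $\Omega$. We next treat $p>2$. Note that
\begin{equation}\label{E3.2}
\partial_aD(a,b)=(p-1)\bigl(|a|^{p-2}-|a-b|^{p-2}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
(i) We may assume that $\cN(u)\leq1$ and $[f]_{C^{0,\kappa}(B_4)}\leq1$. For $|a|\leq M$, \eqref{E3.2} gives $|\partial_aD(a,b)|\leq C(M+|b|)^{p-2-\sigma}|b|^\sigma$. Therefore
\begin{equation}\label{E3.3}
|P_{x,1}(a)-P_{x,1}(a')|\leq C|a-a'|\quad\text{for}\;x\in B_2\;\text{and}\;a,a'\in u(B_4).
\end{equation}
Now \eqref{E3.1} reads $4^jw^{p-1}\leq Cw+Ct_j^\kappa$, which forces $w\leq C4^{-j/(p-2)}$. Hence $m_{j+1}\leq C4^{-j/(p-2)}$, and the estimate follows as before. Since $\frac{p-1}{p-2}>1$, the solution is classical.

(ii) If $u$ vanishes at a point of $\Omega$, then $u\equiv0$ by Proposition~\ref{P5.1}, whose proof is independent of this section. So let $x_0\in\Omega$ and $a_0=u(x_0)>0$. We may assume that $u$ is not constant in any neighbourhood of $x_0$.

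\medskip
\noindent\underline{Strict monotonicity of $P$:} For $a$ near $a_0$ we have $|\partial_aD(a,b)|\leq C(|b|+|b|^{p-1})$. Thus $\partial_aP_{x,\eps}(a)$ exists and is continuous near $(x_0,a_0)$. Also, \eqref{E3.3} holds after rescaling a small ball about $x_0$. By the proof of (i), $u$ is a classical solution near $x_0$, so $P_{x_0,\eps}(a_0)\to f(x_0)\geq0$ as $\eps\to0$.

The identity $a|a-b|^{p-2}-J(a-b)=|a-b|^{p-2}b$ gives
$$\frac{a_0}{p-1}\,\partial_aP_{x_0,\eps}(a_0)=P_{x_0,\eps}(a_0)+\int_{|x_0-y|\geq\eps}\frac{|a_0-u(y)|^{p-2}u(y)}{|x_0-y|^n}\dy.$$
As $\eps\downarrow0$, the integral increases to a limit in $(0,\infty]$. Hence $\partial_aP_{x_0,\eps_0}(a_0)>0$ for some $\eps_0>0$. By continuity and \eqref{E2.3}, the function $\partial_aP_{x,\eps}(a)$ has a positive lower bound for $(x,a)$ near $(x_0,a_0)$ and all $\eps\leq\eps_0$. After rescaling we may therefore assume \eqref{E2.8}, $[f]_{C^{0,\kappa}(B_4)}\leq1$ and, for some $c_0>0$,
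\begin{equation}\label{E3.4}
P_{x,\eps}(a')-P_{x,\eps}(a)\geq c_0(a'-a)\quad\text{for}\;x\in B_2,\;\eps\leq\tfrac12,\;a<a'\;\text{in}\;u(B_4).
\end{equation}

\medskip
\noindent\underline{Iteration:} Fix $|h|\leq\frac12$ and put $m(s)=\sup_{B_s}(u(\cdot+h)-u)_+$. Let $1\leq s<s'\leq2$, $0<\tau<m(s)$ and $0<\delta\leq\frac14$. Apply Lemma~\ref{L2.2} in the ball of radius $\frac12(s+s')$, with
$$\eps=\delta(s'-s),\qquad\psi(x)=\tau+m(s')\min\Bigl\{1,\frac{2(|x|-s)_+}{s'-s}\Bigr\}.$$
Using \eqref{E3.4} and letting $\tau\uparrow m(s)$, we get
$$c_0m(s)\leq|h|^\kappa+\frac{C|h|}{\delta(s'-s)}+C\delta\,m(s').$$
Fix $\delta$ with $C\delta\leq c_0/4$ and let $s_i=2-2^{-i}$. Then $m(s_i)\leq\frac14m(s_{i+1})+C2^i|h|^\kappa$ for $i\geq0$. Since $m\leq2$, iterating gives $m(1)\leq C|h|^\kappa$.
\end{proof}

For the rest of this section let $1<p<2$. We assume \eqref{E2.8} and $[f]_{C^{0,\kappa}(B_4)}\leq1$. Let $\psi_0(x)=\min\{1,(|x|-1)_+\}$, let $l\geq1$ be an integer, and let $\phi$ be continuous and increasing on $[0,\frac12]$ with $\phi(0)=0$. We consider
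$$\Phi(x,h)=u(x+h)-u(x)-L\phi(|h|)-2\psi_0(x)^l,\qquad(x,h)\in\bar B_3\times\bar B_{1/2}.$$
If $\Phi\leq0$, then $u$ has the modulus $L\phi$ in $B_1$.

\begin{lem}\label{L3.2}
Suppose that $\Phi_0=\max\Phi>0$. Let $h$ be the second component of a maximum point and put $t=|h|$. Then $t>0$ and $L\phi(t)\leq2$. For each $\eps\leq\frac1{2l}$ there is $\xb\in B_2$ such that $\Phi(\xb,h)=\Phi_0$ and, with $\yb=\xb+h$,
\begin{equation}\label{E3.5}
P_{\yb,\eps}(u(\yb))-P_{\xb,\eps}(u(\xb))\leq t^\kappa+C\eps^{p-1},\qquad C=C(n,p,l).
\end{equation}
\end{lem}

\begin{proof}
The first claims are clear, and $\Phi(x,h)\leq0$ for $|x|\geq2$. For $0<\tau<\Phi_0$, apply Lemma~\ref{L2.2}(ii) with $s=2$ and $\psi=2\psi_0^l+L\phi(t)+\Phi_0-\tau$. We get points $x_\tau\in B_2$ with $\Phi(x_\tau,h)>\Phi_0-\tau$ at which \eqref{E3.5} holds. Let $\tau\to0$ along a sequence for which $x_\tau$ converges, and use the continuity of $u$ and $P$.
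\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}(i)]
Let $\gamma_*=\min\{1,\frac\kappa{p-1}\}$, where $\kappa\neq p-1$, and let $\beta=\frac{2-p}2$. We show that if $u$ is locally $\alpha$-H\"older in $\{u\neq0\}$ for some $\alpha\in[0,\gamma_*)$, then it is locally $\gamma$-H\"older there, with
$$\gamma=\min\{\gamma_*,\alpha+\tfrac\beta2\}.$$
Starting from $\alpha=0$, finitely many steps reach $\gamma_*$. After rescaling we may assume that $|u|\geq a_0>0$ and $|u(x)-u(y)|\leq A|x-y|^\alpha$ in $B_4$. The constants below may depend on $a_0,A,\alpha$ and $\rho$, but not on $L$.

For $a_0\leq|a|\leq1$, \eqref{E3.2} gives the one-sided bound $\partial_aD(a,b)\leq C\min\{1,|b|\}\leq C|b|^{p-1}$. Thus, by \eqref{E2.2} and \eqref{E2.3}, for $x\in B_2$ and $a<a'$ in $u(B_4)$,
\begin{equation}\label{E3.6}
P_{x,\eps}(a')-P_{x,\eps}(a)\geq\Bigl(c\log\frac1\eps-C\Bigr)(a'-a)\geq0\quad\text{if}\;\eps\;\text{is small}.
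\end{equation}

Take $l\geq4/\beta$ and $\phi(t)=t^\gamma(2-t^\nu)$. Here $\nu=0$ if $\gamma<1$, and $\nu\in(0,\beta/4]$ is a small number, fixed below, if $\gamma=1$. Suppose that $\max\Phi>0$ for arbitrarily large $L$. Then $t\to0$ as $L\to\infty$, and we apply Lemma~\ref{L3.2} with $\eps=t^2$.

Since $\Phi(\xb,h)>0$, we have $2\psi_0(\xb)^l\leq At^\alpha$. Hence, for $|z|\leq t^\beta$,
\begin{equation}\label{E3.7}
|\psi_0(\xb+z)^l-\psi_0(\xb)^l|\leq C|z|\bigl(t^{\alpha/l}+t^\beta\bigr)^{l-1}\leq Ct^{\alpha-\beta/4}|z|.
\end{equation}
Put $\xi=t^{\alpha+3\beta/4}$ and note that $\xi\leq t^{\gamma+\nu}$. Let $\mathcal B=B_{\delta t^{1+\nu}}(h)$, with $\delta$ small. For small $t$, this ball lies in $\mathcal D=\{t^2\leq|z|<t^\beta\}$. Writing
$$\Theta(z)=J(u(\yb)-u(\yb+z))-J(u(\xb)-u(\xb+z)),$$
we obtain from \eqref{E2.3} and \eqref{E3.5} that
\begin{equation}\label{E3.8}
\underbrace{\int_{\mathcal B}\frac{\Theta(z)}{|z|^n}\dz}_{I_1}+\underbrace{\int_{\mathcal D\setminus\mathcal B}\frac{\Theta(z)}{|z|^n}\dz}_{I_2}+\underbrace{P_{\yb,t^\beta}(u(\yb))-P_{\xb,t^\beta}(u(\xb))}_{I_3}\leq t^\kappa+Ct^{2(p-1)}.
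\end{equation}

\medskip
\noindent\underline{Lower bound of $I_1$:} Let $z\in\mathcal B$. Comparing $\Phi(\xb,h)$ with $\Phi(\xb,h+z)$ and with $\Phi(\xb+z,h-z)$, and using \eqref{E3.7}, we get
\begin{align*}
u(\yb)-u(\yb+z)&\geq LX,&X&=\phi(t)-\phi(|h+z|),\\
u(\xb)-u(\xb+z)&\leq LY+C\xi,&Y&=\phi(|h-z|)-\phi(t).
\end{align*}
Here $|X|+|Y|\leq Ct^\gamma$. If $\gamma<1$, then $X-Y\geq(2-(2+\delta)^\gamma-\delta^\gamma)t^\gamma$. If $\gamma=1$, then $\phi$ is $2$-Lipschitz and $X-Y\geq(2^{1+\nu}-2-4\delta)t^{1+\nu}$. In both cases $X-Y\geq ct^{\gamma+\nu}$ once $\delta$ is fixed small. For large $L$, \eqref{E2.2} then gives
$$\Theta(z)\geq J(LX)-J(LY+C\xi)\geq cLt^{\gamma+\nu}(Lt^\gamma)^{p-2}.$$
As $\int_{\mathcal B}|z|^{-n}\dz\geq ct^{n\nu}$, we obtain $I_1\geq cL^{p-1}t^{\gamma(p-1)+(n+1)\nu}$.

\medskip
\noindent\underline{Lower bound of $I_2$:} From $\Phi(\xb+z,h)\leq\Phi(\xb,h)$ and \eqref{E3.7},
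$$u(\yb)-u(\yb+z)\geq u(\xb)-u(\xb+z)-Ct^{\alpha-\beta/4}|z|.$$
Since $J$ is $(p-1)$-H\"older, $\Theta(z)\geq-C(t^{\alpha-\beta/4}|z|)^{p-1}$. Thus $I_2\geq-C\xi^{p-1}$.

\medskip
\noindent\underline{Lower bound of $I_3$:} We have $u(\yb)>u(\xb)$. So \eqref{E3.6} and Lemma~\ref{L2.2}(i) give $I_3\geq-Ct^{1-\beta}=-Ct^{p/2}$.

\medskip
Inserting these bounds in \eqref{E3.8}, we arrive at
$$L^{p-1}t^{\gamma(p-1)+(n+1)\nu}\leq C\bigl(t^\kappa+t^{2(p-1)}+t^{p/2}+t^{(\alpha+3\beta/4)(p-1)}\bigr).$$
All four exponents on the right are at least $\gamma(p-1)$. If $\gamma=1$ they are strictly larger, and we fix $\nu$ so that they exceed $p-1+(n+1)\nu$. In either case $L^{p-1}\leq C$, which is a contradiction for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}(ii)]
For $x\in\Omega$ we have $P_{x,2R}(a)=(\rho-\omega_n\log(2R))J(a)$. By \eqref{E2.3}, for all $\eps\leq2R$ and $w>0$,
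\begin{equation}\label{E3.9}
P_{x,\eps}(a+w)-P_{x,\eps}(a)\geq-\mu w^{p-1},\qquad\mu=2|\rho-\omega_n\log(2R)|.
\end{equation}
The number $\mu$ does not change under the rescaling \eqref{E2.5}. So we may work in $B_4$ as above, with \eqref{E3.9} valid for $\eps\leq1$.

Take $l=1$, $L\geq1$ and $\phi(t)=t^\gamma$, where $\gamma\leq\min\{\frac12,\kappa\}$. Suppose that $\max\Phi>0$ for arbitrarily large $L$, and apply Lemma~\ref{L3.2} with $\eps=2t$. In this proof $c$ and $C$ depend only on $n$ and $p$. Put $a=u(\xb)$ and
$$w=u(\yb)-u(\xb)=\Phi_0+Lt^\gamma+2\psi_0(\xb)\geq t^\gamma.$$
The right side of \eqref{E3.5} is then at most $Cw^{p-1}$.

Let $t\leq r=|y-\xb|\leq\frac12$. From $\Phi(\xb,y-\xb)\leq\Phi_0$ and $\Phi(y,\xb-y)\leq\Phi_0$ we get
\begin{equation}\label{E3.10}
|u(y)-a|\leq\Phi_0+Lr^\gamma+2\psi_0(\xb)+2r\leq3w(r/t)^\gamma.
\end{equation}
The function $y\mapsto K_{2t}(\yb-y)-K_{2t}(\xb-y)$ has integral zero, and it is bounded in absolute value by $Ct|y-\xb|^{-n-1}\one_{\{|y-\xb|\geq t\}}$. Hence \eqref{E3.10} and \eqref{E2.8} give
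$$|P_{\yb,2t}(a+w)-P_{\xb,2t}(a+w)|\leq Ct\int_{|y-\xb|\geq t}\frac{|a+w-u(y)|^{p-1}}{|y-\xb|^{n+1}}\dy\leq Cw^{p-1}.$$
Now let $N>2$ satisfy $N^\gamma\leq2$ and $Nt\leq\frac12$. We use \eqref{E2.3} with $\eps'=Nt$, together with \eqref{E2.2}, \eqref{E3.9} and \eqref{E3.10}, to find
$$P_{\xb,2t}(a+w)-P_{\xb,2t}(a)\geq\Bigl(c\log\frac N2-\mu\Bigr)w^{p-1}.$$
Altogether $c\log(N/2)\leq C+\mu$. Choose $N$ violating this inequality, then $\gamma$ with $N^\gamma\leq2$, and finally $L$ so large that $Nt\leq\frac12$. This is a contradiction. Hence $u$ is locally $\gamma$-H\"older, and therefore classical.
\end{proof}

\section{Failure of H\"older estimates for $p>2$}\label{S4}
For $p>2$, distant values of $u$ can make $P_{x,1}$ strongly decreasing on an interval. We use this to produce a narrow spike by constrained minimization. The Lagrange multiplier is removed by a dilation, in the spirit of Berestycki and Lions \cite{BL}.

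We need the following rearrangement inequality \cite[Lemma~A.2]{FS}. Let $0\leq V\in L^p(\Rn)$, and let $K\in L^1(\Rn)$ be non-negative, radial and non-increasing. Then $\iint|V(x)-V(y)|^pK(x-y)\dx\dy$ does not increase when $V$ is replaced by its symmetric decreasing rearrangement. By monotone convergence this extends to $K(z)=|z|^{-n}\one_{\{|z|<2R\}}$.

\begin{proof}[Proof of Theorem~\ref{T1.4}]
For $a\geq0$ define
$$q_\pm(a)=J(a\mp1)-J(a)\pm1,\qquad W(a)=\int_0^aq_+.$$
We have $q_\pm(a)\sim(p-1)a$ as $a\to0$, and $q_\pm(a)\sim\mp(p-1)a^{p-2}$ as $a\to\infty$. Moreover, $q_->0$ on $(0,\infty)$ and $q_+\geq0$ on $[0,1]$. Hence $|q_+|\leq Cq_-\leq C'(a+a^{p-1})$. Also,
$$w_0:=-\min_{a>0}\frac{W(a)}{a^p}$$
is positive, and the minimum is attained at some $a_*>1$.

The function $E(a)=W(a)+w_0a^p$ is non-negative. It is comparable to $a^2$ near $0$ and to $a^p$ near infinity, and $E'=0$ wherever $E=0$. By compactness,
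\begin{equation}\label{E4.1}
a^2\leq C(E(a)+a^p),\qquad|aE'(a)|\leq\frac{pw_0}4a^p+CE(a)\quad\text{for}\;a\geq0.
\end{equation}
Let $\mu$ be a large parameter and put $R=8\exp((2pw_0\mu-\rho)/\omega_n)$. All constants below are independent of $\mu$ and $R$.

\medskip
\noindent\underline{The exterior data:} For a constant $\Lambda\geq4$ to be fixed, let
$$g=-1\;\text{in}\;\{2R<|y|<3R\},\qquad g=1\;\text{in}\;\{\Lambda R<|y|<e^{\mu/\omega_n}\Lambda R\},$$
and $g=0$ elsewhere. For $x\in B_R$ put
$$m_\pm(x)=\int_{\{g=\pm1\}}\frac{\dy}{|x-y|^n},\qquad Q(x,a)=m_+(x)q_+(a)+m_-(x)q_-(a).$$
The functions $m_\pm$ are radial, and $|m_+-\mu|+m_-\leq C$. Since $\Delta|x|^{-n}=2n|x|^{-n-2}$, we have $\Delta m_-\geq cR^{-2}$ and $0\leq\Delta m_+\leq C(\Lambda R)^{-2}$ in $B_R$. So the radial derivatives satisfy $0\leq m_+'\leq C\Lambda^{-2}m_-'$. As $|q_+|\leq Cq_-$, we can fix $\Lambda=\Lambda(n,p)$ such that $Q(x,a)$ is non-decreasing in $|x|$ for every $a\geq0$.

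\medskip
\noindent\underline{The minimization:} Among the $V\in\cV(\Rn)$ that vanish outside $B_R$ and satisfy $\|V\|_{L^p}=1$, we minimize
$$I(V)=\frac1p\cE_0(V,V)+\int_{B_R}\int_0^{|V(x)|}Q(x,a)\,{\rm d}a\dx.$$
By \eqref{E2.4} with $\eps=2R$,
$$\cE_0(V,V)=\frac12\iint_{|x-y|<2R}\frac{|V(x)-V(y)|^p}{|x-y|^n}\dx\dy-\omega_n\log(2R)\|V\|_{L^p}^p.$$
The double integral is bounded along a minimizing sequence. Let $\chi_\eps$ be the function $|z|^{-n}\one_{\{\eps<|z|<1\}}$, normalized to have mass one. By Jensen's inequality, $\|V-V*\chi_\eps\|_{L^p}^p$ is at most the double integral divided by $\omega_n\log\frac1\eps$. So minimizing sequences are precompact in $L^p$ (this argument is from \cite{JW}), and a minimizer $V$ exists by Fatou's lemma.

The second term of $I$ equals $\int_0^\infty\int_{\{|V|>a\}}Q(x,a)\dx\,{\rm d}a$. It does not increase under rearrangement, because $Q$ is non-decreasing in $|x|$. Thus we may take $V$ non-negative, radial and non-increasing. Since $Q(x,0)=0$, the functional $I$ is differentiable, and there is a multiplier $T\in\R$ such that
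\begin{equation}\label{E4.2}
\cL_TV+Q(x,V)=0\quad\text{weakly in}\;B_R.
\end{equation}

\medskip
\noindent\underline{The size of $T$:} Comparing with $a_*\one_B$, where $B$ is the centred ball of measure $a_*^{-p}$, we get $I(V)\leq C-w_0\mu$. Let $Z=\int E(V)\dx$. By \eqref{E4.1}, $\|V\|_{L^2}^2\leq C(1+Z)$. The kernel $K_1(z)=|z|^{-n}\one_{\{|z|\geq1\}}$ lies in $L^q$ for $\frac1q=\frac12+\frac1p<1$. So \eqref{E2.1} and Young's inequality give
$$\cE_0(V,V)\geq-C\iint V(x)^{p-1}V(y)K_1(x-y)\dx\dy\geq-C\|V\|_{L^2}\geq-C(1+Z).$$
Moreover,
$$\Bigl|I(V)-\frac1p\cE_0(V,V)-\mu(Z-w_0)\Bigr|\leq C(1+Z).$$
For large $\mu$, these three bounds imply $Z\leq C/\mu$ and $|\cE_0(V,V)|\leq C$.

Now test \eqref{E4.2} with $V$ and use $aq_+(a)=aE'(a)-pw_0a^p$. We obtain
$$\Bigl|T-pw_0\mu+\mu\int VE'(V)\dx\Bigr|\leq C.$$
By \eqref{E4.1}, for large $\mu$,
\begin{equation}\label{E4.3}
\tfrac12pw_0\mu\leq T\leq2pw_0\mu.
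\end{equation}
Finally, $\int W(V)\dx=Z-w_0<0$ while $W\geq0$ on $[0,1]$. Hence $\sup V>1$.

\medskip
\noindent\underline{Conclusion:} In $B_R$ we have
$$\cL_T(V+g)=\cL_TV-m_+D(V,1)-m_-D(V,-1)=m_--m_+,$$
by \eqref{E4.2}. Define $\delta$ by $T=\rho+\omega_n\log\frac1\delta$. By \eqref{E4.3}, $\delta R\geq8$ and $\log\frac1\delta\geq c\mu$. By \eqref{E2.5}, the function $u=(V+g)(\cdot/\delta)$ solves
$$\cL_\rho u=f:=(m_--m_+)(\cdot/\delta)\quad\text{in}\;B_8,$$
and $\|f\|_{C^j(\bar B_4)}\leq C_j\mu$ for every $j$.

By Theorem~\ref{T1.1}, $u$ is continuous in $B_8$, and $A:=u(0)=\|u\|_{L^\infty(\Rn)}>1$. Since $V(x)\leq(|B_1||x|^n)^{-1/p}$, there is $x_\mu$ with $|x_\mu|=C\delta$ and $u(x_\mu)\leq\frac12$. Thus
$$u(0)-u(x_\mu)\geq\tfrac12A,\qquad\bigl|\log|x_\mu|\bigr|\geq c\mu.$$
For fixed $q\in(0,p)$ we have $\Tail_q(u)^q\leq C\mu$. Indeed, $g$ contributes at most $\mu+C$, and $V$ contributes at most $C$ by H\"older's inequality. Hence
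$$\cN(u)\leq CA\mu^{\frac1{p-2}},\qquad\Tail(u)\leq C\mu.$$
Divide $u$ by $CA\mu^{1/(p-2)}$ and let $\mu\to\infty$ along a sequence. This proves the first assertion. For the second, divide by $CA\mu^{\max\{1,1/(p-2)\}}$ instead.
\end{proof}

\section{Harnack inequality}\label{S5}
Proposition~\ref{P2.1} is one half of the Harnack inequality. The other half is the following.

\begin{prop}[Weak Harnack inequality]\label{P5.1}
Let $\rho\geq1$, and let $u$ be a weak supersolution in $B_4$ with $u\geq0$ in $B_4$. Suppose that $H>\operatorname{ess\,inf}_{B_1}u$ and $A\geq1$ satisfy
\begin{equation}\label{E5.1}
\Tail_{p-1}(u_-)^{p-1}+\one_{\{p>2\}}H^{p-2}\Tail_1(u_-)+\|f_-\|_{L^\infty(B_2)}\leq A\rho H^{p-1}.
\end{equation}
Then the following hold with $C=C(n,p,A)$.
\begin{enumerate}
\item[(i)] If $p\leq2$, then $\displaystyle\int_{\Rn}\frac{(H+u_+)^{p-2}u_+}{(1+|y|)^n}\dy\leq C\rho H^{p-1}$.
\item[(ii)] If $p>2$, then $\Tail_{p-1}(u_+)^{p-1}\leq C\rho H^{p-1}$.
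\item[(iii)] If $p>2$, $u\geq0$ in $\Rn$ and $f\geq0$, then $\Tail_1(u)\leq C\rho H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta(x)=\min\{1,(2-|x|)_+\}$ and $\varphi=(H\eta-u)_+\one_{B_4}$. By the choice of $H$, the set $\{\varphi>0\}$ has positive measure. We use \eqref{E2.4} with $\eps=1$.

Let $\varphi(x)>0$ and $a=u(x)$, so that $x\in B_2$ and $0\leq a<H$. If $|x-y|<1$ and $\varphi(y)<\varphi(x)$, then
$$a-u(y)\leq\min\{a,H|x-y|\}.$$
If $|x-y|<1$ and $u(y)>2H$, then $\varphi(y)=0$ and $J(a-u(y))\leq-(u(y)/2)^{p-1}$. Moreover,
$$\int_{B_1}\frac{\min\{a,H|z|\}^{p-1}}{|z|^n}\dz\leq Ce(a),\qquad e(a):=a^{p-1}\Bigl(1+\log\frac Ha\Bigr)\leq CH^{p-1},$$
with $e(0)=0$. Since $\cE_\rho(u,\varphi)\geq\int f\varphi$, there is a set of positive measure of such points $x$ at which
\begin{equation}\label{E5.2}
c\int_{B_1(x)\cap\{u>2H\}}u^{p-1}\dy+\int_{|x-y|\geq1}\frac{D(a,u(y))}{|x-y|^n}\dy\leq\rho a^{p-1}+Ce(a)+f_-(x).
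\end{equation}
Fix one of them with $f_-(x)\leq\|f_-\|_{L^\infty(B_2)}$.

For $|x-y|\geq1$, the distance $|x-y|$ is comparable to $1+|y|$. By \eqref{E2.1} and \eqref{E5.1}, the set $\{u<0\}$ contributes at least $-CA\rho H^{p-1}$ to the second integral. For $b\geq0$ we have $D(a,b)\geq c(H+b)^{p-2}b$ if $p\leq2$, and $D(a,b)\geq cb^{p-1}$ if $p>2$. The remaining set $B_1(x)\cap\{u\leq2H\}$ contributes at most $CH^{p-1}$ to the integrals in (i) and (ii). This proves (i) and (ii).

In case (iii), \eqref{E5.2} and \eqref{E2.1} give
$$\int_{|x-y|\geq1}\frac{u^{p-1}+a^{p-2}u}{|x-y|^n}\dy\leq C(\rho a^{p-1}+e(a)).$$
If $a=0$, then $u=0$ a.e.\ outside $B_1(x)$. If $a>0$, we divide by $a^{p-2}$ and use $a(1+\log(H/a))\leq H$. In both cases $\int_{|x-y|\geq1}u|x-y|^{-n}\dy\leq C\rho H$. Finally, $\int_{B_1(x)}u\leq C\rho H$ by (ii) and H\"older's inequality.
\end{proof}

In particular, suppose that $p>2$, $u\geq0$ in $\Rn$ and $f\geq0$, and that a continuous supersolution $u$ vanishes at a point of $\Omega$. After rescaling a small ball about that point, (ii) holds for every $H>0$, and so $u\equiv0$. This was used in the proof of Theorem~\ref{T1.3}(ii).

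\begin{proof}[Proof of Theorem~\ref{T1.5}]
Choose $r_0\leq\frac14$ such that, for all $r\leq r_0$, the number $\rho'=\rho+\omega_n\ell$ satisfies
$$\max\{\rho_0,\tfrac12\omega_n\ell\}\leq\rho'\leq2\omega_n\ell.$$
By \eqref{E2.5}, $v=u(r\,\cdot)$ solves $\cL_{\rho'}v=f(r\,\cdot)$ in $B_4$. Let $H$ be any number larger than the square bracket in the statement. Then $H>\inf_{B_1}v$ and
$$\Tail_{p-1}(v_-)^{p-1}+\|f\|_{L^\infty(B_{2r})}\leq C\rho'H^{p-1}.$$
We claim that $v$ satisfies \eqref{E2.6}, with $\rho'$ in place of $\rho$ and with $A=A(n,p)$.

If $p\leq2$, this is Proposition~\ref{P5.1}(i). If $p>2$, $u\geq0$ in $\Rn$ and $f\geq0$, it follows from parts (ii) and (iii) and the inequality $(H+b)^{p-2}b\leq C(b^{p-1}+H^{p-2}b)$.

In the remaining case we use $b\leq H+H^{2-p}b^{p-1}$ in the ball $B_{1/r^2}$. This ball has mass at most $C\ell$ for $(1+|y|)^{-n}\dy$, so
$$\Tail_1(v_\pm)\leq C\ell H+H^{2-p}\Tail_{p-1}(v_\pm)^{p-1}+\ell\,\mathcal R.$$
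For $v_-$ this verifies \eqref{E5.1}. Proposition~\ref{P5.1}(ii) and the same inequality for $v_+$ then give $\Tail_1(v_+)\leq C\rho'H$, and the claim follows again.

Proposition~\ref{P2.1} now yields $\sup_{B_r}u\leq CH$ with $C=C(n,p)$, which proves the theorem.
\end{proof}

\end{document}
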